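\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\per}{per}

\title{Minimum-length rigid motions for arbitrary plane figures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ulam asked in 1960 how a rigid object should be moved between two positions so that the sum, or integral, of the lengths of the paths of its points is least. The answer has been known when the points counted are the two ends of a segment. We solve the problem in the plane for every figure, every distribution of weight on it, and every pair of positions. The minimum length is the maximum of an explicit concave function of two variables. An optimal motion turns monotonically through the smaller of the two possible angles, and its instantaneous centre at each orientation solves a Fermat--Weber problem with an added linear term. For a figure that does not lie on a line the optimal motion is unique, except that a half-turn can be made in exactly two ways. For $n$ points, $2n+1$ pieces suffice. The solution extends to other norms of the path lengths, including the root of the sum of squares, which Ulam also proposed.
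\end{abstract}

\section{Introduction}

Suppose that a rigid figure is to be carried from one position in the plane to another. Each of its points traces a curve, and we are charged the total length of these curves, weighted by a given measure on the figure. Which motion is cheapest? The question comes from Ulam's collection of problems~\cite{ulam}. He states it first for the two ends of a segment, and suggests the root of the sum of the squares of the two lengths as an alternative cost. He then asks for the ``most economical'' motion of a general object, the cost being a sum or integral over its points. This is a form of Monge's transport problem in which the mass must stay rigid on the way.

The two-endpoint problem is well understood. Gurevich~\cite{gurevich} solved it in the plane, and Dubovitskii~\cite{dubovitskii} in all dimensions, using the maximum principle. Icking, Rote, Welzl and Yap~\cite{irwy} formulated the problem for any prescribed points on a rod, and gave a geometric solution for the two endpoints by means of Cauchy's perimeter formula. Recently Grozev and Nikolov determined when the two obvious lower bounds are attained~\cite{gn1}, and showed that optimal motions between coplanar segments are planar~\cite{gn2}. All of these solutions concern two points of equal weight. As far as we know, there has been no solution for the three vertices of a triangle, or for a rod all of whose points are counted.

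The same kind of cost arises elsewhere. Kirkpatrick and Liu found the shortest coordinated motions of two discs~\cite{kl16} and of two convex centrally-symmetric robots~\cite{kl25}. Mohazab and Plotkin~\cite{mp} use the total distance travelled by the joints of a chain to compare conformations of polymers. Among polygonal obstacles, it is NP-hard to minimize the path length of even one point of a rod~\cite{aky}.

Our problem is also a left-invariant control problem on the group of plane motions. Furtuna and Balkcom~\cite{fb} describe the structure of fastest trajectories for bodies with a given set of permitted rotations and translations. Ardentov, Lokutsievskiy and Sachkov~\cite{als} compute the extremals of a series of problems with two-dimensional convex control sets. The maximum principle, on which such results rest, supplies necessary conditions, and leaves one to decide which extremal reaching the goal is shortest. We work instead with a lower bound that holds for all motions, and show that it is always attained.

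\subsection{Our contributions}

We identify the plane with $\C$ and write $\ip{a}{b}=\operatorname{Re}(a\bar b)$. A \emph{figure} is a compactly supported probability measure $\mu$ that is not concentrated at one point. We put the origin at its centroid, and define
\begin{equation}\label{eq:tau}
W(c)=\int|x-c|\,d\mu(x),\qquad
\tau(Q)=\inf_{c\in\C}\bigl(W(c)-\ip{Q}{c}\bigr)\quad(|Q|\le1).
\end{equation}
Thus $W$ is the function minimized in the Fermat--Weber location problem. The goal position is given by a map $x\mapsto e^{i\Theta}x+B$. After a reflection we may assume that $0\le\Theta\le\pi$.

\begin{thm}\label{thm:main}
For every figure and every goal, the least possible value of the $\mu$-integral of the path lengths is
\[
\max_{|P|\le1}\Bigl(\ip{P}{B}+\int_0^\Theta\tau(ie^{-i\theta}P)\,d\theta\Bigr).
\]
Let $\Theta>0$, and let $P$ attain this maximum. Then there is an optimal motion that turns monotonically from angle $0$ to angle $\Theta$, and whose instantaneous centre at angle $\theta$, in the frame of the figure, minimizes $W(c)-\ip{ie^{-i\theta}P}{c}$. If the figure does not lie on a line, then up to parameterization there is exactly one optimal motion when $\Theta<\pi$, and there are exactly two when $\Theta=\pi$.
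\end{thm}

We also describe all optimal motions of collinear figures. For $n$ weighted points we obtain an optimal motion with at most $2n+1$ pieces, and for the uniform rod we give $\tau$ and the instantaneous centres explicitly. A minimax argument then handles other costs, such as the $L^p$ norms of the path lengths, and settles Ulam's root-sum-of-squares problem in the plane. It also shows that any motion can be replaced by one that turns monotonically through the smaller angle, without lengthening the path of \emph{any} point. We do not treat motions in space.

Two techniques are taken from earlier work. The first is to bound the length of a motion by an integral of support functions, using the fact that every intermediate orientation must occur. The second is to certify a motion by checking that the bound is met at each angle. Both are found in Icking et al.~\cite{irwy} and Kirkpatrick and Liu~\cite{kl16,kl25}, where the support functions are those of the two traces. Here they belong to a family of convex sets determined by the figure alone, and indexed by the vector $P$. This vector plays the part of the constant multiplier in the maximum principle, which Balkcom, Furtuna and Wang~\cite{bfw} interpret as a force. A one-parameter family of bounds of this kind is used for the half-turn of a segment in~\cite{gn2}.

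Section~\ref{sec:background} collects definitions and properties of $\tau$. Section~\ref{sec:approach} proves the lower bound, and Section~\ref{sec:examples} illustrates it on two figures. Section~\ref{sec:standard} derives the formula from an existence lemma, which is proved in Section~\ref{sec:proof}. Sections~\ref{sec:figures}--\ref{sec:other} deal with particular figures, uniqueness and other costs.

\section{Background}\label{sec:background}

\begin{defn}
A \emph{motion} $m$ to the goal $(\Theta,B)$ is a continuous curve $t\mapsto(\theta(t),b(t))\in\R\times\C$, defined on a compact interval, that starts at $(0,0)$ and ends at $(\alpha,B)$ for some $\alpha\in\Theta+2\pi\mathbb Z$. We call $\alpha$ its \emph{net turn}. For $x\in\C$, let $L_m(x)$ be the length of the curve $t\mapsto e^{i\theta(t)}x+b(t)$. The \emph{length} of $m$ is
\[
\ell(m)=\int L_m\,d\mu .
\]
A motion of least length is \emph{optimal}. We do not distinguish between motions that differ only in parameterization.
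\end{defn}

\begin{obs}\label{obs:regular}
Suppose that $L_m$ is finite at two points $x\ne y$, as it is when $\ell(m)<\infty$. Then $e^{i\theta}(x-y)$ is rectifiable, and so are $\theta$ and $b$. We may therefore parameterize the curve $(\theta,b)$ by arc length. It is then Lipschitz, and for every $x$
\[
L_m(x)=\int\bigl|i\theta'e^{i\theta}x+b'\bigr|\,dt .
\]
In particular $L_m$ is finite and continuous on the whole plane.
\end{obs}

\begin{obs}\label{obs:translation}
If $\Theta=0$ then $L_m(x)\ge|B|$ for all $x$, so the straight translation is optimal, in agreement with Theorem~\ref{thm:main}. No other motion is optimal. Indeed, if two points travel straight along the vector $B$, then $e^{i\theta}$ stays on a line as well as on the unit circle, and so is constant. From now on we assume that $0<\Theta\le\pi$.
\end{obs}

\begin{defn}
For $|Q|<1$, let $C(Q)$ be the set of points $c$ that attain the infimum in~\eqref{eq:tau}. Put
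\[
g(c)=\int_{x\ne c}\frac{c-x}{|c-x|}\,d\mu(x).
\]
A figure is \emph{collinear} if it is supported on a line. This line is unique and passes through the origin.
\end{defn}

\begin{obs}
The function $W$ is convex, continuous and positive. Since the centroid is the origin, $W(c)\ge|c|$. By dominated convergence, the one-sided derivative of $W$ at $c$ in direction $e$ is $\ip{g(c)}{e}+\mu(\{c\})\,|e|$. Hence
\begin{equation}\label{eq:subgradient}
c\in C(Q)\iff|Q-g(c)|\le\mu(\{c\}).
\end{equation}
\end{obs}

\begin{lem}\label{lem:tau}
\begin{enumerate}
\item[(i)] The function $\tau$ is concave and continuous on the closed unit disc. It is positive in the interior and zero on the boundary.
\item[(ii)] For $|Q|<1$ the set $C(Q)$ is non-empty, compact and convex, and its points satisfy $|c|\le W(0)/(1-|Q|)$. If $Q_j\to Q$ and $c_j\in C(Q_j)$, then every limit point of $(c_j)$ lies in $C(Q)$.
\item[(iii)] If $c\in C(Q)$ and $\tilde c\in C(\tilde Q)$, then
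\begin{equation}\label{eq:sandwich}
-\ip{\tilde Q-Q}{\tilde c}\le\tau(\tilde Q)-\tau(Q)\le-\ip{\tilde Q-Q}{c}.
\end{equation}
Consequently $\tau$ is Lipschitz on compact subsets of the open disc, and it is differentiable, with gradient $-c$, wherever $C(Q)=\{c\}$.
\item[(iv)] If $C(Q)$ has more than one point, then the figure is collinear, and its line contains both $Q$ and $C(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
From $W(c)\ge|c|$ we get
\begin{equation}\label{eq:coercive}
W(c)-\ip Qc\ge(1-|Q|)\,W(c)\ge(1-|Q|)\,|c| .
\end{equation}
As $\min W>0$, the function $\tau$ is non-negative, and positive in the interior. If $|Q|=1$ and $s\to\infty$, then $W(sQ)-s\to-\int\ip Qx\,d\mu=0$, so $\tau(Q)=0$. An infimum of affine functions is concave and upper semicontinuous. Concavity gives continuity in the interior. Upper semicontinuity and non-negativity give continuity on the boundary. This proves (i).

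Part (ii) follows from~\eqref{eq:coercive}, comparison with $c=0$, and the convexity and continuity of $W$. For~\eqref{eq:sandwich}, use $\tilde c$ as a competitor in the definition of $\tau(Q)$, and $c$ in that of $\tau(\tilde Q)$. The rest of (iii) then follows from (ii).

For (iv), let $c\ne\tilde c$ lie in $C(Q)$, and let $\hat c$ be their midpoint. Then $2W(\hat c)=W(c)+W(\tilde c)$, so $2|x-\hat c|=|x-c|+|x-\tilde c|$ for $\mu$-almost all $x$. Such points $x$ lie on the line through $c$ and $\tilde c$, and differ from $\hat c$. Thus the figure is supported on this line, and $\mu(\{\hat c\})=0$. By~\eqref{eq:subgradient} we have $Q=g(\hat c)$, which lies on the same line.
\end{proof}

\section{The general approach}\label{sec:approach}

To bound the speed of a point from below, we project its velocity on a vector of norm at most one. We choose such a vector for every point of the figure, and keep their mean fixed throughout the motion.

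\begin{defn}
Let $|P|\le1$. A \emph{field with mean $P$} is a measurable function $u:\C\to\C$ with $|u|\le1$ and $\int u\,d\mu=P$. Its \emph{moment} is $\int\bar x\,u(x)\,d\mu(x)$. The \emph{moment set} $Z(P)$ consists of the moments of all fields with mean $P$. We write
\[
R_P(\theta)=\sup_{z\in Z(P)}\ip{z}{ie^{i\theta}},\qquad Q_P(\theta)=ie^{-i\theta}P .
\]
\end{defn}

\begin{obs}
The set $Z(P)$ is bounded and convex, and $R_P$ is its support function. The constant field has moment $0$, so $R_P\ge0$. If a field $u$ has mean $P$ and moment $z$, then for all $v,w\in\C$
\begin{equation}\label{eq:projection}
\int|vx+w|\,d\mu\ge\int\ip{u(x)}{vx+w}\,d\mu=\ip zv+\ip Pw .
\end{equation}
We shall often use the identity
\begin{equation}\label{eq:frames}
\ip{Q_P(\theta)}{c}=\ip{P}{-ie^{i\theta}c}.
\end{equation}
\end{obs}

\begin{lem}\label{lem:support}
For $|P|\le1$ and all $\theta$ we have $R_P(\theta)=\tau(Q_P(\theta))$. Moreover, if $|P|<1$ and $c\in C(Q_P(\theta))$, then the supremum $R_P(\theta)$ is attained by the moment of a field with
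\[
u(x)=ie^{i\theta}\frac{x-c}{|x-c|}\qquad(x\ne c).
\]
\end{lem}

\begin{proof}
If $|P|=1$ then $u=P$ almost everywhere, and both sides vanish. Let $|P|<1$, and put $v=ie^{i\theta}$ and $Q=Q_P(\theta)$, so that $P=-vQ$. Take $c\in C(Q)$ and $w=-vc$. By~\eqref{eq:projection} and~\eqref{eq:frames}, every $z\in Z(P)$ satisfies $\ip zv\le W(c)-\ip Qc=\tau(Q)$.

Now define $u$ as in the statement. Put $u(c)=-v\,(Q-g(c))/\mu(\{c\})$ if $c$ is an atom of $\mu$, and $u(c)=0$ otherwise. By~\eqref{eq:subgradient}, $|u|\le1$ and the mean of $u$ is $-vQ=P$. For this field~\eqref{eq:projection} is an equality.
\end{proof}

The function maximized in Theorem~\ref{thm:main} is therefore
\[
G(P)=\ip PB+\int_0^\Theta R_P(\theta)\,d\theta .
\]
By Lemma~\ref{lem:tau}(i) it is concave and continuous on the closed unit disc. The next lemma applies to all motions, whichever way and however often they turn.

\begin{lem}\label{lem:lower}
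Every motion $m$ to $(\Theta,B)$ satisfies $\ell(m)\ge G(P)$ for all $|P|\le1$.
\end{lem}

\begin{proof}
We may assume that $\ell(m)<\infty$, and use Observation~\ref{obs:regular}. Write $\theta'_\pm=\max(\pm\theta',0)$. Apply~\eqref{eq:projection} with $v=i\theta'e^{i\theta}$ and $w=b'$, and take the supremum over $z\in Z(P)$. For almost every $t$ this gives
\begin{equation}\label{eq:pointwise}
\int\bigl|i\theta'e^{i\theta}x+b'\bigr|\,d\mu\ge\ip P{b'}+\theta'_+R_P(\theta)+\theta'_-R_P(\theta+\pi).
\end{equation}
Integrating, we get $\ell(m)\ge\ip PB+S$, where $S$ is the integral of the last two terms. Let $D(\theta)=R_P(\theta)+R_P(\theta+\pi)\ge0$. The net turn satisfies either $\alpha\ge\Theta$ or $\alpha\le\Theta-2\pi$.

In the first case we substitute $\theta'_+=\theta'+\theta'_-$, and obtain
\begin{equation}\label{eq:ccw}
S=\int_0^\alpha R_P(\varphi)\,d\varphi+\int\theta'_-D(\theta)\,dt .
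\end{equation}
In the second case we substitute $\theta'_-=\theta'_+-\theta'$, and obtain
\begin{equation}\label{eq:cw}
S=\int_{\alpha+\pi}^{\pi}R_P(\varphi)\,d\varphi+\int\theta'_+D(\theta)\,dt .
\end{equation}
Here $\alpha+\pi\le\Theta-\pi\le0$ and $\pi\ge\Theta$. So in both cases the range of the first integral contains $[0,\Theta]$. Since $R_P\ge0$, it follows that $S\ge\int_0^\Theta R_P$.
\end{proof}

\begin{defn}
A motion is in \emph{standard form} if it is parameterized by $\theta\in[0,\Theta]$ and
\[
b(\theta)=-i\int_0^\theta e^{i\varphi}c(\varphi)\,d\varphi
\]
for some bounded measurable function $c$, called its \emph{pivot}. The motion is \emph{tight for $P$}, where $|P|<1$, if $c(\theta)\in C(Q_P(\theta))$ for almost all $\theta$.
\end{defn}

\begin{obs}\label{obs:standard}
In a standard-form motion the point $x$ has velocity $ie^{i\theta}(x-c(\theta))$. Thus the pivot is the instantaneous centre in the frame of the figure, and
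\begin{equation}\label{eq:standardlength}
L_m(x)=\int_0^\Theta|x-c(\theta)|\,d\theta,\qquad\ell(m)=\int_0^\Theta W(c(\theta))\,d\theta .
\end{equation}
Whether a motion is in standard form depends neither on $\mu$ nor on the choice of origin.
\end{obs}

Tightness is our certificate of optimality.

\begin{lem}\label{lem:tight}
If a standard-form motion $m$ to $(\Theta,B)$ is tight for $P$, then $m$ is optimal and $\ell(m)=G(P)=\max G$.
\end{lem}

\begin{proof}
By tightness, Lemma~\ref{lem:support} and~\eqref{eq:frames},
\[
\ell(m)=\int_0^\Theta\bigl(\tau(Q_P(\theta))+\ip{Q_P(\theta)}{c(\theta)}\bigr)\,d\theta
=\int_0^\Theta\bigl(R_P(\theta)+\ip P{b'(\theta)}\bigr)\,d\theta=G(P).
\]
Now apply Lemma~\ref{lem:lower}.
\end{proof}

\section{Optimal motions for two simple figures}\label{sec:examples}

Two examples show how the certificate is used. In the first we guess the motion and find $P$. In the second we start from $P$ and read the motion off the moment set.

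\subsection{A rotationally symmetric figure}

\begin{clm}\label{clm:coin}
Suppose that $\mu$ is invariant under all rotations about the origin. Then it is optimal to move the centre along a straight line at constant speed, while turning at a constant rate through the angle $\Theta$. The length of this motion is $\Theta\,W(B/\Theta)$.
\end{clm}

\begin{proof}
The motion has pivot $c(\theta)=ie^{-i\theta}B/\Theta$. Let $P=g(B/\Theta)$. The figure is not collinear, so $|P|<1$. By symmetry $g(c(\theta))=ie^{-i\theta}P$. Hence the motion is tight for $P$, by~\eqref{eq:subgradient}.
\end{proof}

\subsection{A segment with weighted ends}\label{sec:segment}

Let $w_1,w_2>0$ with $w_1+w_2=1$. Place these weights at the ends $x_1=-w_2$ and $x_2=w_1$ of a unit segment. A field with mean $P$ and moment $z$ satisfies
\begin{equation}\label{eq:ends}
w_1u(x_1)=w_1P-z,\qquad w_2u(x_2)=w_2P+z .
\end{equation}
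So $Z(P)$ is the intersection of the two discs
\[
E_1=\{z:|z-w_1P|\le w_1\},\qquad E_2=\{z:|z+w_2P|\le w_2\}.
\]

\begin{clm}\label{clm:segment}
A motion of this figure that is tight for some $P\ne0$ consists of at most five pieces. In each piece, either the segment rotates about one end, or both ends move along straight lines.
\end{clm}

\begin{proof}
Let $z(\theta)$ be the unique support point of $Z(P)$ in direction $ie^{i\theta}$. It determines the field of Lemma~\ref{lem:support} through~\eqref{eq:ends}. If $z(\theta)$ is interior to $E_j$, then $|u(x_j)|<1$, which forces $c(\theta)=x_j$. The two discs are distinct, since $P\ne0$. If one contains the other, the motion is therefore a single rotation.

Otherwise $Z(P)$ is a lens, whose two arcs give rotations about the two ends. While $z(\theta)$ rests at a corner of the lens, the unit vectors $u(x_j)$ are constant. The velocity of $x_j$ is a non-negative multiple of $u(x_j)$, so both ends move straight. The arcs and corners divide the circle of directions into four intervals, and these cut $[0,\Theta]$ into at most five parts.
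\end{proof}

\section{Optimal motions in standard form}\label{sec:standard}

Each vector $P$ gives rise to tight motions, and these are optimal for whatever goal they happen to reach. It remains to show that every goal is reached in this way.

\begin{lem}\label{lem:exist}
For any figure and any goal $(\Theta,B)$, let $P$ maximize $G$ over the closed unit disc. Then $|P|<1$, and some standard-form motion to $(\Theta,B)$ is tight for $P$.
\end{lem}

Together with Lemma~\ref{lem:tight}, this gives all of Theorem~\ref{thm:main} except the count of optimal motions, which is Theorem~\ref{thm:all}.

\begin{thm}\label{thm:standard}
For any figure and any goal there is an optimal motion in standard form. Its length is $\max_{|P|\le1}G(P)$, and it can be chosen tight for any given maximizer $P$.
\end{thm}

\section{The proof of Lemma~\ref{lem:exist}}\label{sec:proof}

We distinguish cases by the position of $P$. Note that if $P\ne0$, then the line $\R\,Q_P(\theta)$ supports $\mu$ for at most two angles $\theta\in[0,\Theta]$. We call the other angles \emph{regular}.

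\subsection{$P$ lies on the unit circle}

We show that this case does not occur. Let $|P|=1$, let $\theta$ be regular, and put $Q=Q_P(\theta)$. For every $c$,
\[
W(c)-\ip Qc=\int\bigl(|c-x|-\ip Q{c-x}\bigr)\,d\mu>0 .
\]
Indeed, the integral vanishes only if $\mu$ is supported on the line $c+\R Q$, and this line would then be $\R Q$.

Fix $M>0$, and let $\delta>0$ be the minimum of $W(c)-\ip Qc$ over $|c|\le M$. For $0<s<1$, the quantity
\[
W(c)-\ip{sQ}c=(1-s)\,W(c)+s\bigl(W(c)-\ip Qc\bigr)
\]
is at least $(1-s)M$ when $|c|\ge M$, and at least $s\delta$ when $|c|\le M$. Since $M$ is arbitrary, $\tau(sQ)/(1-s)\to\infty$ as $s\to1$. As $\tau$ is non-negative and vanishes on the unit circle, Fatou's lemma gives
\[
\frac{G(sP)-G(P)}{1-s}=-\ip PB+\int_0^\Theta\frac{\tau(sQ_P(\theta))}{1-s}\,d\theta\longrightarrow\infty .
\]
Thus $P$ does not maximize $G$.

\subsection{$0<|P|<1$, or $P=0$ and $C(0)$ is a point}\label{sec:generic}

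By Lemma~\ref{lem:tau}(iv), the set $C(Q_P(\theta))$ is a single point $c(\theta)$ for all but at most two angles. By Lemma~\ref{lem:tau}(ii), the function $c$ is bounded, and continuous away from those angles. By Lemma~\ref{lem:tau}(iii) and dominated convergence, we may differentiate $G$ under the integral sign. In view of~\eqref{eq:frames}, its derivative at $P$ in direction $E$ is
\[
\ip EB-\int_0^\Theta\ip{Q_E(\theta)}{c(\theta)}\,d\theta
=\Bigl\langle E,\;B+i\int_0^\Theta e^{i\theta}c(\theta)\,d\theta\Bigr\rangle .
\]
This vanishes for every $E$, because $P$ is an interior maximum. So the standard-form motion with pivot $c$ ends at $(\Theta,B)$, and it is tight by construction.

\subsection{$P=0$ and $C(0)$ is a segment}\label{sec:median}

By Lemma~\ref{lem:tau}(iv) the figure is collinear. After rotating the coordinates, $C(0)$ is a real interval $[c_0,c_1]$. Let $K$ be the set of final values $b(\Theta)$ of standard-form motions whose pivots stay in $[c_0,c_1]$. We must show that $B\in K$. The set $K$ is convex, and by~\eqref{eq:frames} its support function is
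\[
h(E)=\int_0^\Theta\max_{c\in[c_0,c_1]}\ip{Q_E(\theta)}c\,d\theta .
\]
For the two ends of a segment, the following claim corresponds to the three rotations of~\cite[Theorem~3]{irwy}; see also~\cite{gn1}.

\begin{clm}\label{clm:three}
Every point of $K$ is reached by a pivot that equals $c_1$ on a subinterval of $[0,\Theta]$ and $c_0$ elsewhere. In particular $K$ is compact.
\end{clm}

\begin{proof}
Write $c=c_0+(c_1-c_0)\lambda$ with $0\le\lambda\le1$. We may assume that $\lambda$ is not almost everywhere zero. Then $\int\lambda\sin\theta\,d\theta$ and $\int\lambda\sin(\Theta-\theta)\,d\theta$ are positive, so
\[
\int_0^\Theta\lambda(\theta)e^{i\theta}\,d\theta=re^{i\varphi}\qquad\text{with }r>0,\quad0<\varphi<\Theta .
\]
By the symmetry $\theta\mapsto\Theta-\theta$ we may assume that $2\varphi\le\Theta$. The function $\sin(2\varphi-\theta)$ is non-negative on $[0,2\varphi]$ and non-positive on $[2\varphi,\Theta]$. Hence
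\[
r\sin\varphi=\int_0^\Theta\lambda(\theta)\sin(2\varphi-\theta)\,d\theta\le1-\cos2\varphi=2\sin^2\varphi .
\]
So $r=2\sin\beta$ for some $\beta\in(0,\varphi]$, and $re^{i\varphi}=\int_{\varphi-\beta}^{\varphi+\beta}e^{i\theta}\,d\theta$. We may therefore replace $\lambda$ by the indicator function of $[\varphi-\beta,\varphi+\beta]$.
\end{proof}

Let $|Q|=1$, and choose $\tilde c_s\in C(sQ)$ for $0<s\le1/2$. By~\eqref{eq:sandwich},
\[
\frac{\tau(sQ)-\tau(0)}s\ge-\ip Q{\tilde c_s}\ge-2W(0).
\]
All limit points of $\tilde c_s$ as $s\to0$ lie in $[c_0,c_1]$. Since $0$ maximizes $G$, Fatou's lemma shows that for every unit vector $E$
\[
0\ge\liminf_{s\to0^+}\frac{G(sE)-G(0)}s\ge\ip EB-h(E).
\]
As $K$ is compact and convex, $B\in K$. This completes the proof of Lemma~\ref{lem:exist}.\qed

\section{Further results for particular figures}\label{sec:figures}

\subsection{Finite sets}

\begin{cor}
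Let $\mu$ consist of weights $w_1,\dots,w_n$ at distinct points $x_1,\dots,x_n$, and let $P$ maximize $G$. There is an optimal motion with at most $2n+1$ pieces. In each piece, the pivot either stays fixed, or moves continuously and satisfies
\[
\sum_{k=1}^n w_k\frac{c(\theta)-x_k}{|c(\theta)-x_k|}=ie^{-i\theta}P .
\]
\end{cor}

\begin{proof}
If $P=0$, then Section~\ref{sec:generic} or Claim~\ref{clm:three} gives at most three rotations. Let $P\ne0$. By~\eqref{eq:subgradient}, $x_k\in C(Q_P(\theta))$ exactly when $Q_P(\theta)$ lies in the disc of radius $w_k$ about $g(x_k)$. The point $Q_P(\theta)$ traverses at most half of a circle, so it enters or leaves this disc at most twice. These events cut $[0,\Theta]$ into at most $2n+1$ intervals.

Inside each interval, either the pivot is almost everywhere one fixed $x_k$, or $C(Q_P(\theta))$ contains no $x_k$. In the latter case $C(Q_P(\theta))$ is a single point. Otherwise it would be a segment on the line of the figure, and its ends would be among the $x_k$, which are the only breakpoints of $W$ on that line. Continuity follows from Lemma~\ref{lem:tau}(ii), and the equation from~\eqref{eq:subgradient}.
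\end{proof}

This covers every finite choice of points on a rod, as in the formulation of Icking et al.~\cite{irwy}.

\subsection{The uniform rod}

Let $\mu$ be uniform on $[-1,1]$. Let $Q=Q_1+iQ_2$ with $|Q|<1$ and $Q_2\ne0$. There is a unique $\lambda>0$ with
\[
\frac{\lambda}{\sinh\lambda}=\frac{|Q_2|}{\sqrt{1-Q_1^2}} .
\]

\begin{clm}
With this notation,
\[
C(Q)=\Bigl\{Q_1\coth\lambda+\frac{iQ_2}{\lambda}\Bigr\},\qquad
\tau(Q)=\frac{1-Q_1^2}{2}\Bigl(\coth\lambda-\frac{\lambda}{\sinh^2\lambda}\Bigr).
\]
For real $Q$ we have $C(Q)=\{Q\}$ and $\tau(Q)=(1-Q^2)/2$.
\end{clm}

\begin{proof}
Let $c=\xi+i\eta$ be the stated point, and put $s=\coth\lambda$. Then $\xi=sQ_1$ and $\eta^2=(s^2-1)(1-Q_1^2)$, so $|c\pm1|=s\pm Q_1$. Direct integration gives
\[
\int_{-1}^1\frac{\xi-x}{|c-x|}\,dx=|c+1|-|c-1|=2Q_1,\qquad
\int_{-1}^1\frac{dx}{|c-x|}=\log\frac{s+1}{s-1}=2\lambda .
\]
Hence $g(c)=Q_1+i\eta\lambda=Q$, and $C(Q)=\{c\}$ by~\eqref{eq:subgradient} and Lemma~\ref{lem:tau}(iv). Integration by parts gives
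\[
\tau(Q)=W(c)-\ip{g(c)}c=\frac12\int_{-1}^1x\,\frac{x-\xi}{|c-x|}\,dx=s-W(c).
\]
Therefore $2\tau(Q)=s-\ip Qc=(1-Q_1^2)\bigl(s-(s^2-1)\lambda\bigr)$, as stated. For $c\in(-1,1)$ we have $g(c)=c$ and $W(c)=(1+c^2)/2$, which gives the real case.
\end{proof}

\subsection{Half-turns of centrally symmetric figures}

If $\mu$ is centrally symmetric, then so is $Z(P)$, as one sees by replacing $u(x)$ with $u(-x)$. Cauchy's formula says that the perimeter of a bounded convex plane set is the integral of its support function over all directions. Hence $\int_0^\pi R_P=\frac12\per Z(P)$. Rotating $P$ merely rotates $Z(P)$, so we obtain the following.

\begin{cor}
For a centrally symmetric figure and $\Theta=\pi$, the optimal length is
\[
\max_{0\le\rho\le1}\bigl(\rho\,|B|+\tfrac12\per Z(\rho)\bigr).
\]
In particular it does not depend on the direction of $B$.
\end{cor}

For the segment of Section~\ref{sec:segment} with equal weights, $\per Z(\rho)=2\arccos\rho$. The optimal length is then $\pi/2$ if $|B|\le1$, and $\sqrt{|B|^2-1}+\arcsin(1/|B|)$ otherwise. These are the values found by Icking et al.~\cite{irwy}.

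\section{A complete characterization of optimal motions}\label{sec:all}

Call a figure and a goal \emph{exceptional} if $C(0)$ has more than one point and the optimal length is $\Theta\min W$. The second condition says that $0$ maximizes $G$. Only collinear figures can be exceptional.

When $\Theta=\pi$, reflection in the real axis gives a length-preserving bijection between the motions of $\mu$ to $(\pi,B)$ and those of the reflected figure to $(\pi,\bar B)$. It reverses the sign of the net turn. We call the latter instance the \emph{reflected problem}.

\begin{thm}\label{thm:all}
Fix a maximizer $P$ of $G$. The optimal motions with positive net turn are exactly the standard-form motions to $(\Theta,B)$ that are tight for $P$. Optimal motions with negative net turn exist only when $\Theta=\pi$, and they are the reflections of the optimal standard-form motions of the reflected problem. Outside the exceptional case there is exactly one optimal motion if $\Theta<\pi$, and there are exactly two if $\Theta=\pi$.
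\end{thm}

\begin{proof}
Tight motions are optimal by Lemma~\ref{lem:tight}. Conversely, let $m$ be optimal, and parameterized by arc length. By Theorem~\ref{thm:standard}, equality holds throughout the proof of Lemma~\ref{lem:lower}. Since $|P|<1$, the functions $R_P$ and $D$ are strictly positive.

If the net turn is negative, then~\eqref{eq:cw} forces $[\alpha+\pi,\pi]=[0,\Theta]$. So $\Theta=\pi$, and the reflection of $m$ is an optimal motion of the reflected problem with positive net turn.

If the net turn is positive, then~\eqref{eq:ccw} forces $\alpha=\Theta$ and $\theta'\ge0$ almost everywhere. Moreover~\eqref{eq:pointwise} is an equality almost everywhere. Where $\theta'=0$ it reads $|b'|=\ip P{b'}$, which is impossible because $|b'|=1$ there. So $\theta'>0$ almost everywhere. Put $c=ie^{-i\theta}b'/\theta'$. Dividing the equality by $\theta'$ gives
\[
W(c)=\tau(Q_P(\theta))+\ip{Q_P(\theta)}c,
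\]
that is, $c\in C(Q_P(\theta))$. By Lemma~\ref{lem:tau}(ii), $c$ is bounded, so $\theta'=(1+|c|^2)^{-1/2}$ is bounded away from zero. We may therefore take $\theta$ as the parameter, and $m$ becomes a standard-form motion that is tight for $P$.

Outside the exceptional case, either $P\ne0$ or $C(0)$ is a point. Tightness then determines the pivot almost everywhere, as in Section~\ref{sec:generic}. When $\Theta=\pi$ the same applies to the reflected problem, which is not exceptional either.
\end{proof}

In the exceptional case we may take $P=0$. The optimal motions with positive net turn are then all the standard-form motions to the goal whose pivots stay in the median segment $C(0)$.

\section{Other measures of length}\label{sec:other}

Fix the rigid map that defines the goal. For a finite non-negative measure $\nu$ of compact support, let $d(\nu)$ be the least value of $\int L_m\,d\nu$. It is always attained in standard form. If $\nu$ is concentrated at one point, take that point as the origin and use the motion of Claim~\ref{clm:coin}, which moves it straight. Otherwise, normalize $\nu$, move the origin to its centroid, and apply Theorem~\ref{thm:standard}.

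The pivots of the standard-form motions to the goal form a convex set $\mathcal C$, and by~\eqref{eq:standardlength} each $L_m(x)$ is a convex function of the pivot. This allows us to use Fan's minimax theorem~\cite{fan} in the following form. \emph{Let $X$ be a non-empty compact convex subset of a Hausdorff topological vector space, and let $Y$ be a non-empty convex set. If $f:X\times Y\to\R$ is continuous and affine in its first argument and convex in its second, then $\inf_Y\max_Xf=\max_X\inf_Yf$.}

\begin{obs}\label{obs:compact}
Let $(m_j)$ be standard-form motions to the goal with $L_{m_j}(0)$ bounded. The curves $(\theta,b)$ then have bounded length. Parameterize them on $[0,1]$ with constant speed. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a motion $m^*$ whose angle is non-decreasing from $0$ to $\Theta$. Length is lower semicontinuous, so $L_{m^*}(x)\le\liminf L_{m_j}(x)$ for all $x$, along this subsequence.
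\end{obs}

\subsection{Improving all paths at once}

\begin{thm}
For every motion $m$ there is a motion $m^*$ to the same goal, whose angle is non-decreasing from $0$ to $\Theta$, such that $L_{m^*}(x)\le L_m(x)$ for every point $x$ of the plane.
\end{thm}

\begin{proof}
If $L_m$ is finite at no more than one point, take a standard-form motion that moves that point, if there is one, straight. Otherwise $L_m$ is finite and continuous. Let $X$ be the set of probability measures on the disc $|x|\le j$, with the weak$^*$ topology. For a pivot $c\in\mathcal C$ with motion $m_c$, let
\[
f(\nu,c)=\int(L_{m_c}-L_m)\,d\nu .
\]
For each $\nu$ we have $\inf_cf(\nu,c)=d(\nu)-\int L_m\,d\nu\le0$. By the minimax theorem, some standard-form motion $m_j$ satisfies $L_{m_j}\le L_m+1/j$ on the whole disc. Now apply Observation~\ref{obs:compact}.
\end{proof}

\subsection{Norms of the path lengths}

Let $F\subset\C$ be compact, and let $\mathcal M$ be a weak$^*$-compact convex set of finite non-negative measures on $F$, not all zero. Consider the cost
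\[
\Phi(m)=\sup_{\nu\in\mathcal M}\int L_m\,d\nu .
\]
Taking all probability measures on $F$ gives the longest path of a point of $F$. Taking the measures $\phi\mu$ with $\phi\ge0$ and $\|\phi\|_{L^q(\mu)}\le1$, where $1<q<\infty$, gives the $L^p(\mu)$ norm of $L_m$ for the conjugate exponent $p$.

\begin{thm}\label{thm:norms}
The minimum of $\Phi$ over all motions to the goal is attained, and equals $\max_{\nu\in\mathcal M}d(\nu)$. If $\nu^*$ attains this maximum, then every motion that minimizes $\Phi$ also minimizes $\int L_m\,d\nu^*$.
\end{thm}

\begin{proof}
By the minimax theorem, the infimum of $\Phi$ over standard-form motions is $\max_{\mathcal M}d$, which we write as $d(\nu^*)$. Every motion satisfies
\begin{equation}\label{eq:chain}
\Phi(m)\ge\int L_m\,d\nu^*\ge d(\nu^*).
\end{equation}
In standard form $L_m(x)\ge L_m(0)-\Theta|x|$, so $L_m(0)$ is bounded along a minimizing sequence. By Fatou's lemma, the limit in Observation~\ref{obs:compact} satisfies $\Phi(m^*)\le d(\nu^*)$. So the minimum is attained, and every minimizer gives equality throughout~\eqref{eq:chain}.
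\end{proof}

We can now answer Ulam's second question about the segment. Let $L_1$ and $L_2$ be the path lengths of the ends of a unit segment. Let $d_w$ be the least value of $wL_1+(1-w)L_2$. For $0<w<1$ it is given by Theorem~\ref{thm:standard}, with the moment sets of Section~\ref{sec:segment}. For $w\in\{0,1\}$ it is the displacement of one end.

\begin{cor}
The least value of $\sqrt{L_1^2+L_2^2}$ is
\[
\max_{0\le w\le1}\frac{d_w}{\sqrt{w^2+(1-w)^2}} .
\]
Every motion that attains it is of one of two kinds. Either it has at most five pieces, each a rotation about one end or a slide of both ends along straight lines; or its instantaneous centre stays on the segment and $L_1=L_2=\Theta/2$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:norms} to the non-negative weights $(a_1,a_2)$ with $a_1^2+a_2^2\le1$. This gives the formula. For a minimizing motion, equality in~\eqref{eq:chain} shows that $(L_1,L_2)$ is proportional to the maximizing weights $(w,1-w)$.

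If $w\in\{0,1\}$, one end does not move, and the motion is a rotation about it. Otherwise Theorem~\ref{thm:all} shows that the motion, or its reflection, is tight for some $P$. If $P\ne0$, Claim~\ref{clm:segment} applies. If $P=0$ and $w\ne1/2$, then $C(0)$ is the heavier end, and the motion is a rotation about it. If $P=0$ and $w=1/2$, then $C(0)$ is the whole segment, $L_1=L_2$, and $L_1+L_2=\Theta$ by~\eqref{eq:standardlength}.
\end{proof}

\section{Conclusions}

We have determined the most economical motions of an arbitrary weighted figure between any two positions in the plane. The figure enters only through its Fermat--Weber function. One concave maximization over a disc yields the optimal length, the optimal motion and a certificate of its optimality.

The lower bound depends on the fact that the orientations of a plane figure form a circle, so that a motion cannot avoid the intermediate ones. Inequality~\eqref{eq:projection} has an analogue in space, but there the route through the rotation group must also be chosen, and we do not know when the resulting bound is attained. Ulam's problem for general bodies in three dimensions remains open.

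\end{document}
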